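# Joins of navigational and concatenation levels have undecidable membership

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logical fragments on finite words are usually studied through their membership problem: given a regular language, is it definable in the fragment? We show that the simplest way to combine two standard fragments, taking Boolean combinations of their sentences, can make this problem undecidable.

First, one cannot decide whether a regular language is a Boolean combination of languages definable in FO(<) and languages definable in FO²(<,MOD). Each of these two logics has decidable membership, separation and covering.

Second, we give a general criterion for concatenation and navigational hierarchies. Over each standard basis, the join of navigational level $m\ge 2$ with concatenation level $n\ge m+2$ has undecidable membership. Two navigational levels above one, with possibly different standard bases, are either comparable or have an undecidable join. This happens already for star-free languages: an example is the join of dot-depth three with two-variable logic with between predicates.

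## I. Introduction

**Context.** Schützenberger [20] proved that one can decide whether a regular language is star-free, or equivalently [13], definable in first-order logic FO(<). The same question, called *membership*, has since been asked for many fragments, and it has received a long series of positive answers.

Two families of fragments are especially prominent. *Concatenation hierarchies*, such as the dot-depth hierarchy, count quantifier alternations. Dot-depth three is decidable [18], and a recent preprint [24] announces decidability of all levels. *Navigational hierarchies* were introduced by Place and Zeitoun [17]. They iterate an operator derived from unary temporal logic, and their first levels are the usual variants of two-variable logic [8, 12, 23]. A main finding of [17] is that the two families stratify the same languages in incompatible ways: navigational level $m\ge2$ is incomparable with concatenation level $n>m$.

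**Joins.** Given two incomparable classes $\mathcal C$ and $\mathcal D$, one may ask what they express together. Their *join* $\mathcal C\vee\mathcal D$ is the least Boolean algebra containing both. Logically, its languages are defined by Boolean combinations of sentences, each belonging to one of the two fragments. Algebraically, this is the join of pseudovarieties.

Several classical joins are decidable. Examples are the join of R-trivial and L-trivial monoids [2], and that of J-trivial monoids and groups [3, 21]. Albert, Baldinger and Rhodes [1] showed that joins do not preserve decidability in general, and Auinger and Steinberg [5] gave further examples. In those results, however, one of the two classes is constructed for the purpose. To our knowledge, no undecidable join of two standard logical fragments was known.

**Contributions.** Our first theorem concerns two classical logics.

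**Theorem 1.** *Over some fixed alphabet, it is undecidable whether a regular language is a Boolean combination of languages definable in $\mathrm{FO}(<)$ and languages definable in $\mathrm{FO}^2(<,\mathrm{MOD})$.*

Both logics have decidable membership [8, 20]. Even the harder separation and covering problems are decidable for both [10, 15, 16].

Our second theorem shows that this phenomenon is widespread. The *standard bases* are ST, MOD, AMT, GR and their extensions $\mathrm{DD}=\mathrm{ST}^+$, $\mathrm{MOD}^+$, $\mathrm{AMT}^+$, $\mathrm{GR}^+$ (see Section III). An *upper level* is one of the following classes, where $\mathcal B$ is a standard basis:

- a navigational level $\mathrm{TL}_m(\mathcal B)$ with $m\geq2$;
- a concatenation level $\mathrm{BPol}_n(\mathcal B)$ with $n\ge3$;
- the star-free closure $\mathrm{SF}(\mathcal B)$.

For a concatenation level $\mathcal C=\mathrm{BPol}_n(\mathcal B)$, let $\mathcal C^-=\mathrm{BPol}_{n-1}(\mathcal B)$. In the other two cases, let $\mathcal C^-=\mathcal C$. We write $\mathcal C\not\subseteq\mathcal D$ when inclusion fails over some alphabet.

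**Theorem 2.** *Let $\mathcal C,\mathcal D$ be upper levels such that $\mathcal C^-\not\subseteq\mathcal D$ and $\mathcal D^-\not\subseteq\mathcal C$. Then $\mathcal C\vee\mathcal D$ has undecidable membership over some fixed alphabet.*

This turns the incomparability results of [17] into undecidability results.

**Corollary 3.** *The following classes have undecidable membership.*

1. *$\mathrm{TL}_m(\mathcal B)\vee\mathrm{BPol}_n(\mathcal B)$, for every standard basis $\mathcal B$ and $2\le m\le n-2$.*
2. *$\mathrm{TL}_2(\mathrm{ST})\vee\mathrm{BPol}_3(\mathrm{DD})$.*
3. *The join of the star-free languages with $\mathrm{TL}_m(\mathcal B)$, $m\ge2$, or with $\mathrm{BPol}_n(\mathcal B)$, $n\ge3$, for every standard basis $\mathcal B\supseteq\mathrm{MOD}$.*
4. *The join of any two incomparable navigational levels $\mathrm{TL}_m(\mathcal B)$ and $\mathrm{TL}_n(\mathcal B')$, with $m,n\geq 2$ and $\mathcal B,\mathcal B'$ standard.*

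In item 2, both classes consist of star-free languages and have decidable membership [12, 18].

The idea of the proofs is as follows. A word carries two sequences, which are equal when they describe an accepting computation of a Turing machine. One class can read both sequences. The other can read only one of them, and neither class alone can tell which one it is. Together, they can find out by comparing what they have read, unless the two sequences are equal. Encoding computations by pairs of sequences is the classical technique behind the Post correspondence problem [19]. Bounded prefixes of computations were used for separability of *context-free* languages in [11, 22]. The new ingredient is a way to conceal which sequence is being read, inside a *regular* language.

**Organization.** Section II fixes terminology, and Section III recalls the hierarchies. Section IV isolates a sufficient condition for undecidability. We use it to prove Theorem 1 in Section V, and Theorem 2 and Corollary 3 in Section VI. Two routine proofs are in the appendix.

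## II. Preliminaries

Alphabets are finite. The letters of a word $w$ occupy positions $1,\dots,|w|$. There are two additional unlabeled positions, $0$ and $|w|+1$, called *min* and *max*.

**Classes.** A *prevariety* over $A$ is a Boolean algebra of regular languages that is closed under left and right quotients. The prevariety AT consists of the Boolean combinations of the languages $B^*$ with $B\subseteq A$. *Membership* for a class asks whether the language of a given finite automaton belongs to it.

**Congruences.** The *syntactic congruence* of $L$ is defined by $u\equiv_L v$ when $xuy\in L\Leftrightarrow xvy\in L$ for all $x,y$. For a prevariety $\mathcal C$, a *$\mathcal C$-congruence* is a finite intersection of syntactic congruences of languages in $\mathcal C$. Each of its classes is a Boolean combination of quotients of those languages, and so belongs to $\mathcal C$.

A language in a join is a Boolean combination of finitely many languages from the two classes. This gives the following fact.

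**Fact 4.** *If $L\in\mathcal C\vee\mathcal D$, there are a $\mathcal C$-congruence and a $\mathcal D$-congruence such that any two words equivalent for both are either both in $L$ or both outside $L$.*

**Runs.** We view a run of an automaton as a word over its set of transitions. Some transitions may carry an output letter. The *output* of a run is the sequence of these letters.

## III. Hierarchies

**Operators.** The class $\mathrm{Pol}(\mathcal B)$ consists of the finite unions of products $L_0a_1L_1\cdots a_nL_n$, where the $a_i$ are letters and $L_i\in\mathcal B$. Its Boolean closure is $\mathrm{BPol}(\mathcal B)$.

The formulas of $\mathrm{TL}[\mathcal B]$ are built from letters, *min* and *max*, using Boolean connectives and modalities $\mathrm F_L,\mathrm P_L$ for $L\in\mathcal B$. The formula $\mathrm F_L\varphi$ holds at position $i$ when $\varphi$ holds at some $j>i$ such that the factor strictly between $i$ and $j$ is in $L$. The modality $\mathrm P_L$ is symmetric. We omit the subscript when $L=A^*$. A formula defines the set of words in which it holds at *min*, and $\mathrm{TL}(\mathcal B)$ is the class of languages so defined.

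Applying these operators $n$ times gives $\mathrm{BPol}_n(\mathcal B)$ and $\mathrm{TL}_n(\mathcal B)$. We let $\mathrm{SF}(\mathcal B)=\bigcup_n\mathrm{BPol}_n(\mathcal B)$.

**Bases.** We have $\mathrm{ST}=\{\emptyset,A^*\}$. A language of MOD is determined by word length modulo some integer, and a language of AMT by letter counts modulo some integer. The class GR consists of the languages recognized by finite groups. The class $\mathcal G^+$ consists of the languages that agree with a member of $\mathcal G$ on nonempty words.

The class $\mathrm{SF}=\mathrm{SF}(\mathrm{ST})$ is that of FO(<), and $\mathrm{TL}(\mathrm{MOD})$ is that of FO²(<,MOD) (see [9, 17]). We use the following results.

**Theorem 5** (Place and Zeitoun [17]).

1. *For every prevariety $\mathcal B$, the classes $\mathrm{BPol}_n(\mathcal B)$ and $\mathrm{TL}_n(\mathcal B)$ are prevarieties, and $\mathrm{BPol}_n(\mathcal B)\subseteq\mathrm{TL}_n(\mathcal B)\subseteq\mathrm{SF}(\mathcal B)$. Moreover, $\mathrm{TL}(\mathcal B)=\mathrm{TL}(\mathrm{Pol}(\mathcal B))$.*
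2. *For all $n$, we have $\mathrm{BPol}_n(\mathrm{DD})\not\subseteq\mathrm{TL}_n(\mathrm{GR})$ and $\mathrm{BPol}_{n+1}(\mathrm{ST})\not\subseteq\mathrm{TL}_n(\mathrm{GR}^+)$.*
3. *If $\mathcal B$ is standard and $2\le m<n$, then $\mathrm{TL}_m(\mathcal B)$ and $\mathrm{BPol}_n(\mathcal B)$ are incomparable over every sufficiently large alphabet.*

We also need two standard lemmas, proved in the appendix.

**Lemma 6.** *Let $\mathcal E$ be an upper level, or a class $\mathrm{Pol}(\mathrm{BPol}_n(\mathcal B))$ with $n\ge1$ and $\mathcal B$ standard. Let $A_0\subseteq A$ and $L\subseteq A_0^*$. Then $L$ belongs to $\mathcal E$ over $A_0$ if and only if it belongs to $\mathcal E$ over $A$.*

**Lemma 7.** *For every $\mathrm{SF}(\mathrm{GR})$-congruence $\equiv$, there are $k\ge1$ and a morphism $\gamma$ from $A^*$ into a finite group such that $y^k\equiv y^{k+1}$ whenever $\gamma(y)=1$. For an $\mathrm{SF}$-congruence, the group can be chosen trivial.*

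## IV. Encodings

### A. Pairs of sequences

Fix a deterministic Turing machine for which no recursive set contains all accepted inputs and no rejected input. Here, "rejected" means that the machine halts in a rejecting state. Such a machine exists because there are recursively inseparable recursively enumerable sets.

We write configurations as words in the usual way, so that the partial successor function $\mathrm{next}$ is rational. Halting configurations have no successor. Let $\Gamma$ be the alphabet of configurations together with a separator $\#$. Consider all pairs

$$\big(c_1\#c_2\#\cdots c_n\#,\quad c\,\#\,\mathrm{next}(c_1)\#\cdots\mathrm{next}(c_{n-1})\#\big), \tag{1}$$

where $n\geq1$, the words $c,c_1,\dots,c_n$ are configurations, $c_1,\dots,c_{n-1}$ have successors, and $c_n$ is accepting. These pairs form a rational relation.

For $i\in\{0,1\}$, let $\pi_i:(\Gamma\times\{0,1\})^*\to\Gamma^*$ be the morphism that maps $(j,i)$ to $j$ and erases $(j,1-i)$. By Nivat's theorem [14], there is a regular language $K$ such that the pairs (1) are exactly the pairs $(\pi_0(z),\pi_1(z))$ with $z\in K$. We fix $K$ for the rest of the paper. Both projections of a word of $K$ are nonempty. We call $z\in K$ *balanced* when $\pi_0(z)=\pi_1(z)$.

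Let $\mathrm{pre}_N(x)$ be the prefix of $x$ of length $\min(N,|x|)$.

**Lemma 8.** *Let $c$ be an initial configuration, and let $K_c$ be the set of $z\in K$ such that $\pi_1(z)$ begins with $c\#$.*

1. *If the machine accepts from $c$, then $K_c$ contains a balanced word.*
2. *If it rejects from $c$, there is $N$ such that $\mathrm{pre}_N(\pi_0(z))\ne\mathrm{pre}_N(\pi_1(z))$ for all $z\in K_c$.*

*Proof.* For item 1, let $c_1,\dots,c_n$ in (1) be the computation from $c$.

For item 2, let $c=d_1,\dots,d_t$ be the rejecting computation, and let $N=|d_1\#\cdots d_t\#|$. Suppose that the two words of a pair (1), the second of which begins with $c\#$, have the same image under $\mathrm{pre}_N$.

Assume that the second word begins with $d_1\#\cdots d_r\#$, where $r\le t$. This holds for $r=1$. Then the first word begins in the same way, so $c_r=d_r$. Since $d_r$ is not accepting, $r<n$. Hence $d_r$ has a successor, so $r<t$, and the second word begins with $d_1\#\cdots d_{r+1}\#$. By induction we reach $r=t$, a contradiction. ∎

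### B. The reduction

Let $\mathcal C,\mathcal D$ be prevarieties over $A$. Consider two disjoint regular languages $W_0,W_1\subseteq A^*$, their union $W$, and a map $\tau:W\to K$. For $w\in W_i$, we call $i$ the *mode* of $w$, and we set
$$\sigma(w)=\pi_i(\tau(w)).$$
These data form an *encoding for $(\mathcal C,\mathcal D)$* if they satisfy two conditions.

- **Readability.** For every $f\in\{\pi_0\circ\tau,\ \pi_1\circ\tau,\ \sigma\}$ and $x\in\Gamma^*$, the language $\{w\in W\mid f(w)\in x\Gamma^*\}$ belongs to $\mathcal C\vee\mathcal D$. When $f=\pi_1\circ\tau$, an automaton for it is computable from $x$.
- **Concealment.** For every balanced $z\in K$, every $\mathcal C$-congruence and every $\mathcal D$-congruence, there are $u_0\in W_0$ and $u_1\in W_1$ that are equivalent for both congruences and satisfy $\tau(u_0)=\tau(u_1)=z$.

**Proposition 9.** *If $(\mathcal C,\mathcal D)$ has an encoding, then $\mathcal C\vee\mathcal D$ has undecidable membership.*

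*Proof.* From an initial configuration $c$, we can compute an automaton for
$$L_c=\{w\in W_0\mid \tau(w)\in K_c\}.$$

Suppose that the machine accepts from $c$. By Lemma 8, $K_c$ contains a balanced word. For any $\mathcal C$-congruence and $\mathcal D$-congruence, concealment gives words $u_0\in L_c$ and $u_1\notin L_c$ that are equivalent for both. By Fact 4, $L_c\notin\mathcal C\vee\mathcal D$.

Suppose that the machine rejects from $c$, and take $N$ from Lemma 8. A word $w\in W$ with $\tau(w)\in K_c$ has mode $0$ if and only if
$$\mathrm{pre}_N(\sigma(w))=\mathrm{pre}_N(\pi_0(\tau(w))).$$
This equality says that $\sigma(w)$ and $\pi_0(\tau(w))$ have the same prefixes of length at most $N$. Thus $L_c$ is a finite Boolean combination of the languages in the readability condition, and $L_c\in\mathcal C\vee\mathcal D$.

A membership algorithm would therefore separate accepted inputs from rejected ones, which is impossible. ∎

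## V. First-order logic and two-variable logic

We prove Theorem 1 by constructing an encoding for $(\mathrm{SF},\mathrm{TL}(\mathrm{MOD}))$. First-order logic will control the positions of certain letters modulo three, up to a global offset that it cannot determine. This offset is the mode. Two-variable logic sees positions modulo three, but padding will prevent it from recovering the offset.

### A. Construction

Fix an automaton for $K$, with set of transitions $E$. Write $(j(e),i(e))\in\Gamma\times\{0,1\}$ for the label of $e\in E$. We define a set $T$ of *types* and our alphabet $A$ as disjoint unions:
$$T=\{\mathtt p,\mathtt s\}\cup E\cup\{\mathtt c_j\mid j\in\Gamma\},\qquad A=T\cup\Gamma\cup\{\mathtt x,\mathtt y,\mathtt f,\mathtt d,\mathtt m\}.$$

**Cells.** Let $F=(\mathtt{xyy})^+$. A *token* is either a letter of $A\setminus\Gamma$ or a word $\mathtt d\,j\,\mathtt{ff}$ with $j\in\Gamma$. Every token has length $1$ modulo $3$. Let $t_1,\dots,t_h$ list all tokens. The *cells* of each type are the following words.

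| Type | Cells | Length mod 3 |
|---|---|---|
| $\mathtt s$ | $\mathtt{ssff}\,F$ | 1 |
| $e\in E$ | $ee\,\mathtt f\,F$ | 0 |
| $\mathtt c_j$ | $\mathtt c_j\mathtt c_j\,F\,\mathtt m\,j\,\mathtt{ff}\,F$ | 0 |
| $\mathtt p$ | $\mathtt{ppf}\,F\,(t_1F)^3\cdots(t_hF)^3$ | 0 |

Let $V$ be the set of concatenations of cells whose sequence of types belongs to

$$\mathtt p^+\,\mathtt s^*\,Y(e_1)\cdots Y(e_n)\,\mathtt s^*\,\mathtt p^+,\qquad\text{where } Y(e)=e\;\mathtt s^{2i(e)}\,\mathtt p^+\,\mathtt c_{j(e)}\,\mathtt p^+\,\mathtt s^{i(e)}, \tag{2}$$

for some accepting run $e_1\cdots e_n$. For such a word $w$, let $\tau(w)\in K$ be the label of this run. The *offset* of $w$ is the number, modulo $3$, of cells of type $\mathtt s$ before the first cell with type in $E$.

The language $V$ is definable in FO(<). Indeed, in a concatenation of cells, the cells begin exactly at the factors $tt$ with $t\in T$. The cells of each type form a star-free language, since $F$ is star-free. Finally, (2) is a first-order condition on the sequence of types: it constrains the first and last transitions, consecutive transitions, and the star-free shapes of the factors that they delimit.

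**Legal words.** A word is *legal* if every $\mathtt d$ is at an even position and every $\mathtt m$ is at a position congruent to $2$, $3$ or $4$ modulo $6$. In a legal word, the position of an $\mathtt m$ is odd if and only if it is a multiple of $3$.

An occurrence of a letter of $\Gamma$ is *exposed* if its position is even. For $i\in\{0,1\}$, let $W_i$ be the set of legal words of $V$ with offset $i$. These two languages are regular and disjoint.

### B. Readability

Consider a legal word $w\in V$ with offset $\mu$. The letters of $\Gamma$ in cells of type $\mathtt p$ follow a $\mathtt d$, so they are not exposed.

The other letters of $\Gamma$ lie in the cells of type $\mathtt c_{j(e)}$, one for each transition $e$ of the run. By (2), the prefix preceding such a cell has length $\mu+2i(e)$ modulo $3$. The position of its $\mathtt m$ is therefore congruent to $\mu-i(e)$ modulo $3$. By legality, the next letter $j(e)$ is exposed if and only if $\mu=i(e)$.

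Hence the sequence of exposed letters is $\pi_\mu(\tau(w))=\sigma(w)$ when $\mu\in\{0,1\}$, and it is empty when $\mu=2$. In particular, $W=W_0\cup W_1$ is the set of legal words of $V$ that have an exposed letter. Positions modulo $6$ can be tested in $\mathrm{TL}[\mathrm{MOD}]$, so $W\in\mathrm{SF}\vee\mathrm{TL}(\mathrm{MOD})$.

For any temporal formula $\theta$, define
$$\theta^{(1)}=\theta,\qquad \theta^{(r+1)}=\theta\wedge\mathrm P\,\theta^{(r)}. \tag{3}$$
Then $\theta^{(r)}\wedge\neg\theta^{(r+1)}$ holds exactly at the $r$-th position satisfying $\theta$. Taking for $\theta$ a formula that defines the exposed positions, we can test any fixed prefix of $\sigma(w)$ in $\mathrm{TL}[\mathrm{MOD}]$.

A fixed prefix of $\pi_i(\tau(w))$ is tested by a computable first-order sentence, which inspects the first few factors $ee$ with $e\in E$ and $i(e)=i$. This proves readability.

### C. Concealment

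Let $z\in K$ be balanced. Let $\equiv_1$ be an SF-congruence and $\equiv_2$ a $\mathrm{TL}(\mathrm{MOD})$-congruence.

Choose formulas for the finitely many languages defining $\equiv_2$, and let $M$ be a common multiple of $6$ and of all their moduli. The *profile* of a word is the set of pairs (letter, position modulo $M$) that occur in it. For every sufficiently large $k$, the following two properties hold.

- **(a)** $y^k\equiv_1y^{k+1}$ for every word $y$.
- **(b)** If $M$ divides $|y|$ and $|t|$, and the profile of $t$ is contained in that of $y$, then $y^kty^k\equiv_2y^k$.

Property (a) is Lemma 7. For (b), label each position with its residue modulo $M$. On words of a given length modulo $M$, our formulas become ordinary unary temporal formulas over the labeled alphabet. For large $k$, such formulas do not distinguish $y^kty^k$ from $y^k$ in any context, provided that every letter of $t$ occurs in $y$. This is the standard identity of the variety DA [7, 23]. We fix such a $k\geq1$.

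A cell is *long* if each factor taken from $F$ in its definition is $(\mathtt{xyy})^n$ with $n\ge k$. By (a), any two long cells of the same type are $\equiv_1$-equivalent. In a long cell, each factor from $F$ can still be given any length modulo $M$ that is a multiple of $3$.

Call a pair (letter, residue modulo $M$) *quiet* if an occurrence of that letter at that residue respects legality and is not exposed.

**Lemma 10.** *For every residue $\rho$ modulo $M$, there is a product $P_\rho$ of $M$ long cells of type $\mathtt p$ with the following properties. Its length is a multiple of $M$. When it is placed after a prefix of length $\rho$ modulo $M$, the pairs occurring in it are exactly the quiet pairs.*

*Proof.* Tokens have length $1$ modulo $3$. Hence, in each cell, the three copies of a token start at the three different residues modulo $3$. In $M$ cells, each token thus starts $M$ times in each class modulo $3$.

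Choose the factors from $F$ from left to right. The factor preceding a token lets us give it any starting residue modulo $M$ within its class. Every class contains legal starting residues for every token. We use only legal ones, and we use all of them. Every quiet pair then occurs. In particular, the token $\mathtt d\,j\,\mathtt{ff}$ places $j$ at every odd residue and at no even one. The last factor from $F$ adjusts the total length. ∎

Let $e_1\cdots e_n$ be an accepting run on $z$. For $i\in\{0,1\}$, we build $u_i$ from long cells, with the sequence of types

$$\mathtt p^{Mk}\;\mathtt s^{3k+i}\;\prod_{r=1}^n\Big(e_r\,\mathtt s^{2i(e_r)}\,\mathtt p^{Mk}\,\mathtt c_{j(e_r)}\,\mathtt p^{Mk}\,\mathtt s^{i(e_r)}\Big)\;\mathtt s^{3k+2i}\;\mathtt p^{Mk}.$$

Whichever long cells we choose, (a) gives $u_0\equiv_1u_1$.

For each $j\in\Gamma$, fix a long cell $C_j$ of type $\mathtt c_j$ that is a legal word and has length divisible by $M$. We choose the cells of $u_i$ from left to right, as follows.

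- Each group $\mathtt p^{Mk}$ is realized by $P_\rho^k$, where $\rho$ is the length modulo $M$ of the prefix already built.
- When $i(e_r)\ne i$, the cell of type $\mathtt c_{j(e_r)}$ is any long cell that keeps the word legal.
- When $i(e_r)=i$, the prefix before the first group $\mathtt p^{Mk}$ of the $r$-th factor has length divisible by $3$. It ends with a cell of type $e_r$ or $\mathtt s$. We choose that cell so that the length is divisible by $M$, and we use $C_{j(e_r)}$ as the cell of type $\mathtt c_{j(e_r)}$.
- The prefix before the final group $\mathtt p^{Mk}$ also has length divisible by $3$. We make it divisible by $M$ in the same way.

Then $u_i\in W_i$ and $\tau(u_i)=z$. Write $\pi_0(z)=\pi_1(z)=j_1\cdots j_\ell$. By construction,
$$u_i=G_0\,C_{j_1}\,G_1\cdots C_{j_\ell}\,G_\ell,$$
where each $G_r$ has the form $P_0^k\,t\,P_0^k$, for a word $t$ of length divisible by $M$ whose profile contains only quiet pairs. By Lemma 10 and (b), $G_r\equiv_2P_0^k$. Hence $u_0\equiv_2u_1$.

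This proves concealment. Theorem 1 follows from Proposition 9. ∎

## VI. Upper levels

The previous construction relies on property (b), which fails at higher levels. We now give a construction that needs much less information about what the classes cannot express. It suffices that each class can read some language that the other does not contain, and that one of them satisfies Lemma 7.

Say that a class $\mathcal C$ *reads* a language $P$ if, for some prevariety $\mathcal B\supseteq\mathrm{AT}$, one of the following holds:

- $\mathcal C=\mathrm{TL}(\mathcal B)$ and $P\in\mathcal C$;
- $\mathcal C=\mathrm{BPol}_2(\mathcal B)$ and $P\in\mathrm{Pol}(\mathcal B)$.

**Theorem 11.** *There is a constant $\kappa$ with the following property. Let $A_0\subseteq A$ with $|A\setminus A_0|\ge\kappa$, let $\mathcal C,\mathcal D$ be prevarieties over $A$, and let $P,Q\subseteq A_0^*$. Assume that:*

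1. *$\mathcal C$ reads $P$, and $P\notin\mathcal D$;*
2. *$\mathcal D$ reads $Q$, and $Q\notin\mathcal C$;*
3. *$\mathcal D\subseteq\mathrm{SF}(\mathrm{GR})$.*

*Then $\mathcal C\vee\mathcal D$ has undecidable membership.*

We first define two automata, a full reader and a partial reader. We then write a run of each in a single word, so that each class has access to one run only.

### A. Two readers

Identify $\Gamma$ with the nonzero elements of $\mathbb Z/g\mathbb Z$, where $g=|\Gamma|+1$. Both automata read words over $\{\mathtt a,\mathtt b\}$. We split such a word into *blocks* $\mathtt a^n\mathtt b$, numbered from $1$, and we ignore any trailing $\mathtt a$'s. The *value* of a block $\mathtt a^n\mathtt b$ is $n$ modulo $g$. A block of value $0$ is *blank*.

**The full reader $\mathcal A$.** This automaton keeps track of the value of the current block and of the parity $i$ of its number. At the end of a block of value $j\neq0$, it outputs $(j,i)$. It also simulates an automaton for $K$ on its output, and accepts when this output is in $K$.

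**The partial reader $\mathcal A'$.** Its states are $\mathrm{skip}$ and the states $\mathrm{pre}_j,\mathrm{read}_j,\mathrm{post}_j$ for $j\in\mathbb Z/g\mathbb Z$. The initial state is $\mathrm{pre}_0$ and the final state is $\mathrm{post}_0$. The letter $\mathtt a$ loops on $\mathrm{skip}$, and increments the subscript of every other state. The transitions on $\mathtt b$ are

$$\mathrm{pre}_0\to\mathrm{pre}_0,\qquad \mathrm{pre}_0\to\mathrm{skip},\qquad \mathrm{skip}\to\mathrm{read}_0,$$
$$\mathrm{read}_j\to\mathrm{skip}\ \ (\text{all } j),\qquad \mathrm{skip}\to\mathrm{post}_0,\qquad \mathrm{post}_0\to\mathrm{post}_0 .$$

For $j\ne0$, the transition $\mathrm{read}_j\to\mathrm{skip}$ outputs $j$. There are no other outputs.

An accepting run of $\mathcal A'$ skips the blocks numbered $p,p+2,\dots,q$, for some $p\le q$. All blocks before $p$ and after $q$ must be blank. The *mode* of the run is the parity of $p+1$. The run outputs exactly the values of the nonblank blocks whose number has this parity. This gives the following fact.

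**Fact 12.** *Suppose that $\mathcal A$ accepts a word with output $z$. Then every accepting run of $\mathcal A'$ of mode $i$ on that word has output $\pi_i(z)$.*

When $z$ is balanced, the mode can be recovered from the run of $\mathcal A'$ only by counting. The next lemma makes this precise.

**Lemma 13.** *Let $z\in K$ be balanced and let $k\geq1$. There is a word accepted by $\mathcal A$ with output $z$, on which $\mathcal A'$ has accepting runs $r_0,r_1$ of modes $0,1$ that are equivalent for the congruence generated by all relations $y^k=y^{k+1}$.*

*Proof.* Use the blocks $\mathtt a^{gk+j}\mathtt b$ with $0\le j<g$. For each successive letter $(j,i)$ of $z$, place a block of value $j$ at a number of parity $i$. Fill the rest with blank blocks, putting at least $3k+2$ of them before, between and after the nonblank ones. Let $t$ be the number of blocks, and let $v_n$ be the value of block $n$.

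Define $r_i$ by choosing $p\in\{k+2,k+3\}$ and $q\in\{t-k-1,t-k\}$, both of parity opposite to $i$. This run factors as
$$X^{p-2}X'\;Y_{v_{p+1}}Y_{v_{p+3}}\cdots Y_{v_{q-1}}\;Z'Z^{t-q}.$$
Here, $X,X',Z',Z$ are the paths on one blank block going, respectively, from $\mathrm{pre}_0$ to $\mathrm{pre}_0$, from $\mathrm{pre}_0$ to $\mathrm{skip}$, from $\mathrm{skip}$ to $\mathrm{post}_0$, and from $\mathrm{post}_0$ to $\mathrm{post}_0$. Each $Y_j$ denotes a path that skips one block and then reads a block of value $j$.

Such a path depends on the skipped block only through the number of iterations of the loop on $\mathrm{skip}$, and this number is at least $k$. So $Y_j$ is well defined modulo the congruence.

Write $\pi_0(z)=\pi_1(z)=j_1\cdots j_\ell$. By the spacing of the nonblank blocks, both runs are congruent to
$$X^kX'\;Y_0^k\,Y_{j_1}\,Y_0^k\cdots Y_{j_\ell}\,Y_0^k\;Z'Z^k.\qquad∎$$

### B. Writing runs in words

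Let $\Delta,\Delta'$ be the sets of transitions of $\mathcal A,\mathcal A'$, taken to be disjoint. Let $\kappa=|\Delta|+|\Delta'|+5$. We regard the elements of $\Delta\cup\Delta'$ and the five symbols $\mathtt a,\mathtt b,\langle,\rangle,\bullet$ as distinct letters of $A\setminus A_0$.

Let $I$ be the set of words with no bracket. A *slot* of a word is an occurrence of a factor $\langle u\rangle$ with $u\in I$. We call $u$ its *content*. Distinct slots do not overlap. Let $G$ be the set of words with no slot, that is, with no opening bracket before a closing one. We have $I\in\mathrm{AT}$ and
$$G=(A\setminus\{\langle\})^*\ \cup\ (A\setminus\{\langle\})^*\,\langle\,(A\setminus\{\rangle\})^*\ \in\ \mathrm{Pol}(\mathrm{AT}).$$

For $\delta\in\Delta$, let $H_\delta=I\,\delta\,P\bullet I$. Let $J_\delta$ be the set of words $u\in H_\delta$ such that:

- $u\notin H_\eta$ for every other $\eta\in\Delta$;
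- among $\mathtt a$ and $\mathtt b$, the word $u$ contains exactly the letter read by $\delta$.

A slot with content in $J_\delta$ *displays* $\delta$. Let $R(\mathcal A,P)$ be the set of words that have at least one slot, in which every slot displays a transition, and in which these transitions form an accepting run of $\mathcal A$. We define $R(\mathcal A',Q)$ in the same way, using $\Delta'$ and $Q$.

**Lemma 14.** *Assume that $\mathcal C$ reads $P$. Then $R(\mathcal A,P)\in\mathcal C$. Moreover, let $\Theta\subseteq\Delta$ and $\delta_1,\dots,\delta_r\in\Theta$. The words of $R(\mathcal A,P)$ whose run, restricted to the transitions in $\Theta$, begins with $\delta_1\cdots\delta_r$ form a language of $\mathcal C$. An automaton for it is computable from $\Theta,\delta_1,\dots,\delta_r$.*

*The same statements hold for $\mathcal A'$, $Q$ and $\mathcal D$ when $\mathcal D$ reads $Q$.*

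*Proof.* The two cases have the same proof, so we treat $\mathcal A$. Let $S$ be the complement of $\bigcup_{\delta\in\Theta}A^*\langle H_\delta\rangle A^*$. Within $R(\mathcal A,P)$, the prefix condition is defined by
$$S\,\langle H_{\delta_1}\rangle\,S\,\langle H_{\delta_2}\rangle\cdots S\,\langle H_{\delta_r}\rangle\,A^*. \tag{4}$$
This gives the computability claim.

*Case 1: $\mathcal C=\mathrm{BPol}_2(\mathcal B)$ and $P\in\mathrm{Pol}(\mathcal B)$.* The languages $H_\delta$, $J_\delta$, $S$ and $G$ belong to $\mathrm{BPol}(\mathcal B)$. Hence (4) belongs to $\mathcal C$. The complement of $R(\mathcal A,P)$ is the union of $G$ and of the following languages:

- $A^*\langle\,(I\setminus\bigcup_\delta J_\delta)\,\rangle A^*$;
- $G\langle J_\delta\rangle A^*$, where the source of $\delta$ is not initial;
- $A^*\langle J_\delta\rangle G$, where the target of $\delta$ is not final;
- $A^*\langle J_\delta\rangle G\langle J_\eta\rangle A^*$, where the target of $\delta$ is not the source of $\eta$.

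All of them belong to $\mathrm{Pol}(\mathrm{BPol}(\mathcal B))$, so $R(\mathcal A,P)\in\mathcal C$.

*Case 2: $\mathcal C=\mathrm{TL}(\mathcal B)$ and $P\in\mathcal C$.* Let $\varphi\in\mathrm{TL}[\mathcal B]$ define $P$. We build a formula $\varphi_\delta$ from $\varphi$ by the following recursive replacements:

- *min* becomes $\delta$, and *max* becomes $\bullet$;
- each letter of $A\setminus A_0$ occurring in $\varphi$ becomes false;
- $\mathrm F_L\psi$ becomes $\neg\bullet\wedge\,\mathrm F_{L\cap A_0^*}\psi_\delta$;
- $\mathrm P_L\psi$ becomes $\neg\delta\wedge\mathrm P_{L\cap A_0^*}\psi_\delta$.

By induction on formulas, on a factor $\delta u\bullet$ with $u\in A_0^*$, the translation evaluates as the original formula does on $u$, with $\delta$ and $\bullet$ as its two unlabeled positions.

Let $\mathit{slot}$ be the formula $\langle\ \wedge\ \mathrm F_I\,\rangle$, which holds at the opening brackets of slots. The formula
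$$\mathit{slot}\wedge\mathrm F_I\big(\delta\wedge(\mathrm F_{A_0^*}\bullet)\wedge\varphi_\delta\big)$$
selects the slots with content in $H_\delta$. Combining these formulas with $\mathrm F_I\mathtt a$ and $\mathrm F_I\mathtt b$, we can express that a slot displays $\delta$.

The first and last slots are identified by $\neg\mathrm P\,\mathit{slot}$ and $\neg\mathrm F\,\mathit{slot}$. That the next slot satisfies $\psi$ is expressed by
$$\mathrm F_I\big(\,\rangle\wedge\mathrm F_G(\mathit{slot}\wedge\psi)\big).$$
The modality $\mathrm F_G$ is available because $\mathrm{TL}(\mathcal B)=\mathrm{TL}(\mathrm{Pol}(\mathcal B))$. So $R(\mathcal A,P)\in\mathcal C$. For the prefix condition, apply (3) to the formula that selects the slots displaying a transition of $\Theta$. ∎

### C. The encoding

*Proof of Theorem 11.* Let $W=R(\mathcal A,P)\cap R(\mathcal A',Q)$. A word $w\in W$ displays an accepting run of each reader. The two runs have the same input word, because each slot contains exactly one of the letters $\mathtt a,\mathtt b$.

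Let $\tau(w)\in K$ be the output of the run of $\mathcal A$. Let $W_i$ be the set of $w\in W$ whose run of $\mathcal A'$ has mode $i$. The languages $W_0,W_1$ are regular and disjoint. By Proposition 9, it suffices to show that they form an encoding with $\tau$.

*Readability.* By Fact 12, $\sigma(w)$ is the output of the run of $\mathcal A'$. Each of the words $\pi_0(\tau(w))$, $\pi_1(\tau(w))$ and $\sigma(w)$ is therefore obtained from one of the two runs by keeping the transitions of a fixed set $\Theta$ and replacing each by a letter. Readability follows from Lemma 14.

*Concealment.* Let $z\in K$ be balanced, let $\equiv_{\mathcal C}$ be a $\mathcal C$-congruence, and let $\equiv_{\mathcal D}$ be a $\mathcal D$-congruence.

There are words $p_1\in P$ and $p_0\in A_0^*\setminus P$ with $p_0\equiv_{\mathcal D}p_1$. Otherwise, $P$ would be the intersection of $A_0^*$ with a union of $\equiv_{\mathcal D}$-classes, and so would belong to $\mathcal D$. Symmetrically, there are $q_1\in Q$ and $q_0\in A_0^*\setminus Q$ with $q_0\equiv_{\mathcal C}q_1$.

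Apply Lemma 7 to $\equiv_{\mathcal D}$ to obtain $\gamma$ and $k$, and let $N$ be the order of the group. For transitions $\delta\in\Delta$ and $\delta'\in\Delta'$ that read the same letter $x\in\{\mathtt a,\mathtt b\}$, define

$$c(\delta,\delta')=x\cdot\prod_{\eta\in\Delta}\big(\eta\;p_{[\eta=\delta]}\,\bullet\big)\cdot\prod_{\eta\in\Delta'}\big(\eta\;q_{[\eta=\delta']}\,\bullet\big).$$

The products are taken in a fixed order, and $[\cdot]$ is $1$ when the condition holds and $0$ otherwise. We then set

$$s(\delta,\delta')=\langle^N\;c(\delta,\delta')\;\rangle^N\;c(\delta,\delta')^{N-1}.$$

These words have four properties.

1. In any concatenation of them, each factor $s(\delta,\delta')$ contributes exactly one slot. This slot displays $\delta$ for $\mathcal A$ and $\delta'$ for $\mathcal A'$.
2. The $\equiv_{\mathcal C}$-class of $s(\delta,\delta')$ depends only on $\delta$, since $q_0\equiv_{\mathcal C}q_1$.
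3. Its $\equiv_{\mathcal D}$-class depends only on $\delta'$, since $p_0\equiv_{\mathcal D}p_1$.
4. We have $\gamma(s(\delta,\delta'))=1$.

Apply Lemma 13 to $z$ and $k$. We obtain an accepting run $\delta_1\cdots\delta_n$ of $\mathcal A$ with output $z$, and accepting runs $r_i=\delta'_{i,1}\cdots\delta'_{i,n}$ of $\mathcal A'$ on the same word. Let
$$u_i=s(\delta_1,\delta'_{i,1})\cdots s(\delta_n,\delta'_{i,n}).$$

By property 1, $u_i\in W_i$ and $\tau(u_i)=z$. By property 2, $u_0\equiv_{\mathcal C}u_1$.

By property 3, mapping $\delta'$ to the class of $s(\delta,\delta')$ defines a morphism $h:\Delta'^*\to A^*/{\equiv_{\mathcal D}}$, and $h(r_i)$ is the class of $u_i$. By property 4 and the choice of $k$, we have $h(y)^k=h(y)^{k+1}$ for every $y\in\Delta'^*$. Lemma 13 now gives $h(r_0)=h(r_1)$, that is, $u_0\equiv_{\mathcal D}u_1$. ∎

### D. Application to the hierarchies

*Proof of Theorem 2.* We first find a language $P\notin\mathcal D$ that $\mathcal C$ reads.

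Suppose that $\mathcal C$ is $\mathrm{TL}_m(\mathcal B)$ or $\mathrm{SF}(\mathcal B)$. Then $\mathcal C=\mathrm{TL}(\mathcal B')$, where $\mathcal B'$ is $\mathrm{TL}_{m-1}(\mathcal B)$ or $\mathrm{SF}(\mathcal B)$, respectively. In both cases $\mathcal B'\supseteq\mathrm{AT}$, so any $P\in\mathcal C\setminus\mathcal D$ is suitable.

Suppose that $\mathcal C=\mathrm{BPol}_n(\mathcal B)$. Let $\mathcal B'=\mathrm{BPol}_{n-2}(\mathcal B)$, which contains AT since $n\ge3$. Then $\mathcal C=\mathrm{BPol}_2(\mathcal B')$ and $\mathrm{BPol}(\mathcal B')=\mathcal C^-\not\subseteq\mathcal D$. As $\mathcal D$ is a Boolean algebra, some $P\in\mathrm{Pol}(\mathcal B')$ lies outside $\mathcal D$.

We choose $Q$ symmetrically. Let $A_0$ contain the alphabets of both languages, and obtain $A$ by adding $\kappa$ letters. By Lemma 6, the properties of $P$ and $Q$ persist over $A$. Every upper level is contained in $\mathrm{SF}(\mathrm{GR})$, so Theorem 11 applies. ∎

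*Proof of Corollary 3.* In each case, we check the hypotheses of Theorem 2.

1. Apply Theorem 5(3) to the pairs $(m,n)$ and $(m,n-1)$.
2. Theorem 5(2) gives $\mathrm{BPol}_2(\mathrm{DD})\not\subseteq\mathrm{TL}_2(\mathrm{ST})$. Since $\mathrm{DD}\subseteq\mathrm{BPol}(\mathrm{ST})$, we have $\mathrm{BPol}_3(\mathrm{DD})\subseteq\mathrm{BPol}_4(\mathrm{ST})$. By Theorem 5(3), the latter class does not contain $\mathrm{TL}_2(\mathrm{ST})$.
3. The language of words of even length is in MOD but not in SF. Conversely, by Theorem 5(1) and (2), no level with a standard basis contains SF.
4. This is a special case of Theorem 2. ∎

**Remark 15.** The classes $\mathrm{TL}_2(\mathrm{ST})$ and $\mathrm{BPol}_4(\mathrm{ST})$ are varieties of languages. They correspond to the pseudovarieties of aperiodic monoids $\mathbf{M}_e\mathbf{DA}$ [12] and $\mathbf V_4$. Eilenberg's correspondence [6] preserves joins. Hence one cannot decide whether a finite monoid belongs to $\mathbf M_e\mathbf{DA}\vee\mathbf V_4$.

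**Remark 16.** Membership reduces to separation and to covering, so these two problems are undecidable for all the joins above. Moreover, no computable function of the size of an automaton bounds the size of a smallest description of its language in the join, when one exists. Such a bound would allow one to decide membership by enumerating descriptions.

## VII. Conclusion

We proved that membership is undecidable for many joins of two standard fragments of first-order logic on words. This holds even when both fragments have decidable covering, and it also occurs within the star-free languages. Decidability results for the levels of concatenation and navigational hierarchies therefore cannot extend to the lattice that these levels generate. Likewise, positive results on joins, such as those of [3, 4, 21], cannot extend to all standard classes.

Our results say nothing about the decidability of individual navigational levels. They also leave some joins open. The main one is $\mathrm{TL}_m(\mathcal B)\vee\mathrm{BPol}_{m+1}(\mathcal B)$: these two classes are incomparable, but $\mathrm{BPol}_m(\mathcal B)\subseteq\mathrm{TL}_m(\mathcal B)$, so Theorem 2 does not apply. Another is the join of FO²(<,+1) and FO²(<,MOD). Finally, our alphabets are fixed but large, and we do not know the least size for which each join is undecidable.

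## Appendix: Proofs for Section III

*Proof of Lemma 6.* Consider the following property of a class: its languages over $A_0$ are exactly the intersections with $A_0^*$ of its languages over $A$.

The standard bases have this property, because a morphism into a group can be restricted to $A_0^*$ or extended to $A^*$. The property is preserved by Pol: intersect each factor of a product with $A_0^*$, and discard the products that have a marked letter outside $A_0$. It is clearly preserved by Boolean closure and by increasing unions. It is preserved by TL, because all factors of a word in $A_0^*$ belong to $A_0^*$.

Hence $\mathcal E$ has the property. The lemma follows, since over $A$ the class $\mathcal E$ contains $A_0^*$ and is closed under intersection with it. ∎

*Proof of Lemma 7.* Finitely many pairs $(\gamma,k)$ can be combined by taking the product of the morphisms and the maximum of the integers. It therefore suffices to treat the syntactic congruence of a single language $L$, by induction on its construction.

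If $L$ is a group language, take a morphism $\gamma$ recognizing it and $k=1$. Boolean operations are immediate.

Let $L=L_1aL_2$, and suppose that $(\gamma,k)$ works for both $L_1$ and $L_2$. We show that $(\gamma,2k+1)$ works for $L$. Let $\gamma(y)=1$. If $xy^{2k+1}x'=w_1aw_2$ with $w_1\in L_1$ and $w_2\in L_2$, then one of $w_1,w_2$ contains $k$ consecutive copies of $y$ from this power. We may insert another copy there, so $xy^{2k+2}x'\in L$. Conversely, in such a factorization of $xy^{2k+2}x'$, one side contains $k+1$ consecutive copies, and we may delete one.

When $L$ is star-free, the induction starts from $\emptyset$ and $A^*$, so the group is trivial. ∎
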